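# The Gumbel law for cover times of the discrete torus: optimal rate, first correction and the full lower tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius proved that the cover time of an $n$-point subset of $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, is Gumbel distributed up to an error $Cn^{-c}$, with $c$ unspecified. We find the first correction term, uniformly over all subsets, and deduce that the optimal error is of order $n^{-(d-2)/d}\log n$. For the whole torus we also show that the Gumbel formula gives the sharp logarithmic asymptotics of the lower tail at all times $t\gg N^d$. In particular, the probability of covering in a fraction $\gamma$ of the typical time is $\exp(-(1+o(1))N^{d(1-\gamma)})$ for every $\gamma\in(0,1)$. This was known only for $\gamma>(d+2)/(2d)$.

## 1. Introduction

Fix $d\ge3$ and let $N\ge3$. Let $X$ be the rate-one simple random walk on $\mathbb T=(\mathbb Z/N\mathbb Z)^d$. It starts from $x$ under $P_x$ and from the uniform law under $P$. Write $H_A$ for the entrance time of $A$, $\mathcal C_F=\max_{x\in F}H_x$ for the cover time of $F$, and $\mathcal C_N=\mathcal C_{\mathbb T}$. Let $g$ be the Green function of $\mathbb Z^d$, let $g_0=g(0)$, and let $\pi_d=1-1/g_0$ be the return probability. Constants $c,C,C'$ are positive, depend only on $d$, and may change from line to line.

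### Previous results

The main theorem of Belius [2] states that, for all $F\subset\mathbb T$ with $|F|=n$,
$$
\mathsf D(F):=\sup_{z\in\mathbb R}\Big|P\big(\mathcal C_F\le g_0N^d(\log n+z)\big)-e^{-e^{-z}}\Big|\le Cn^{-c}. \tag{1}
$$
The Gumbel limit was extended to finite-range walks by Ge, Han and Zhang [8], and to a sharp class of vertex-transitive graphs by Berestycki, Hermon and Teyssier [4]. Prévost, Rodriguez and Sousi [13] gave a quantitative description of the uncovered set, and found the time at which its neighbouring pairs disappear. To my knowledge, neither the optimal error in (1) nor a correction term has been determined.

The best result on the lower tail is due to Li, Shi and Xu [12], who work in discrete time. They prove
$$
P\big(\mathcal C_N\le\gamma g_0N^d\log N^d\big)=\exp\big(-(1+o(1))N^{d(1-\gamma)}\big)\qquad\text{for }\tfrac{d+2}{2d}<\gamma<1. \tag{2}
$$
For smaller $\gamma>0$ they bound this probability between $\exp(-CN^{d(1-\gamma)})$ and $\exp(-N^{d(1-\gamma)+o(1)})$, the upper bound going back to Goodman and den Hollander [9]. They note that a new strategy appears necessary for $\gamma<2/d$. Indeed, for random interlacements the analogue of (2) fails below $\gamma=2/d$ (Li and Shi [11]), and [11, §0.4] asks about a corresponding transition window on the torus. At times of order $N^d$, covering is known to be exponentially unlikely [3].

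### New results

Define
$$
G(x)=\int_0^\infty\big(P_0(X_s=x)-N^{-d}\big)\,ds,\qquad T=EH_0=N^dG(0),\qquad \rho(x)=\frac{G(x)}{G(0)},
$$
and the exponents
$$
\sigma=1-\frac2d,\qquad \beta=\frac{1-\pi_d}{1+\pi_d}=\frac1{2g_0-1},\qquad \omega=\min(2\sigma,1).
$$
Thus $\omega=2/3$ for $d=3$ and $\omega=1$ for $d\ge4$. We will check that $\sigma<\beta<\omega$. Summing over unordered pairs of distinct points, put
$$
S_F(p)=\sum_{\{x,y\}\subset F}\big(p^{2/(1+\rho(x-y))}-p^2\big).
$$

**Theorem 1 (first correction).** For every $F\subset\mathbb T$ with $n=|F|\ge2$ and every $t\ge0$, with $p=e^{-t/T}$,
$$
\big|P(\mathcal C_F\le t)-e^{-np}\big(1+S_F(p)\big)\big|\le C(\log n)^{C'}n^{-\omega}.
$$

**Corollary 2 (optimal rates).**

(a) For every $F$ with $n=|F|\ge2$,
$$
\mathsf D(F)\le Cn^{-(d-2)/d}\log n .
$$
If $F$ is a cube whose side lies between $C$ and $N/C$, then $\mathsf D(F)\ge cn^{-(d-2)/d}\log n$.

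(b) For the whole torus, uniformly in $z\in\mathbb R$,
$$
P\big(\mathcal C_N\le T(\log N^d+z)\big)=e^{-e^{-z}}\Big(1+d\,e^{-(1+\beta)z}N^{-d\beta}\Big)+O(N^{-d\beta-c}).
$$

So with the normalisation $T$, the exact rate for the whole torus is $N^{-d/(2g_0-1)}$. For $d=3$ this is $N^{-1.4758\ldots}$.

**Theorem 3 (full lower tail).** There is $u_0=u_0(d)$ such that, for all $N$ and all $u_0\le u\le g_0\log N^d$,
$$
-\log P(\mathcal C_N\le uN^d)=N^de^{-u/g_0}\big(1+O(e^{-cu})\big).
$$
The same holds for the discrete-time walk.

In particular, (2) holds for every $\gamma\in(0,1)$, with $o(1)$ improved to $O(N^{-c\gamma})$. Unlike for interlacements, the leading asymptotics have no transition at $\gamma=2/d$. For fixed large $u$, the theorem determines the exponential cost of covering in linear time up to a factor $1+O(e^{-cu})$.

Neither proof uses interlacements. For Theorem 1 we expand a product of hitting martingales, an interpolation in the spirit of the normal comparison lemma for Gaussian extremes. For Theorem 3 we condition on the walk along a grid, as is done for the free field in [6, 11]. Since the total time is fixed, convexity then shows that an uneven allocation of time to the boxes cannot help. The last step is a crude form of the loop insertion of [12].

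## 2. Hitting estimates

### Standard facts

Let $|x|$ be the graph distance to $0$, and put $\langle x\rangle=1+|x|$ and $\phi(x)=\langle x\rangle^{2-d}$. Write $|\nabla f(x)|=\max_{x'\sim x}|f(x')-f(x)|$. Let $\mathcal L$ be the generator of $X$ and $K_s(x)=P_0(X_s=x)$.

On $\mathbb Z^d$, the heat kernel is at most $C(1+\sqrt s)(\sqrt s+\langle x\rangle)^{-d-1}$, and its gradient is at most $C(\sqrt s+\langle x\rangle)^{-d-1}$. Both bounds follow from Fourier inversion and integration by parts. Periodising for $s\le N^2$, and using the Fourier series for $s\ge N^2$, gives
$$
K_{N^2}\le CN^{-d},\qquad \int_0^{2N^2}K_s(x)\,ds\le C,\qquad |\nabla K_s(x)|\le \frac{Ce^{-cs/N^2}}{(\sqrt s+\langle x\rangle)^{d+1}}, \tag{3}
$$
$$
G(x)=g(x)+O(N^{2-d}). \tag{4}
$$
In (4), $x$ is identified with a shortest representative in $\mathbb Z^d$.

Recall that $g\asymp\phi$, that $g(x)=\pi_dg_0$ for $|x|=1$, and that $\sup_{|x|\ge2}g(x)<\pi_dg_0$ by the maximum principle. The spectral gap of $\mathbb T$ is at least $cN^{-2}$. We also use the elementary bounds
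$$
\sum_{w\in F}\phi(x-w)\le C|F|^{2/d},\qquad \sum_{z\in\mathbb T}\langle z-x\rangle^{1-d}\langle z-y\rangle^{1-d}\le C\phi(x-y), \tag{5}
$$
$$
N^{-d}\sum_{x\in\mathbb T}\phi(x)^2\le C\eta,\qquad\text{where }\eta=N^{-d\omega}\log N. \tag{6}
$$

Set $k_j=j/(1+(j-1)\pi_d)$, so that $k_1=1$ and $k_2=1+\beta$.

**Lemma 4.** We have $\sigma<\beta<\omega\le k_3-1$.

*Proof.* The first inequality is equivalent to $\pi_d<1/(d-1)$. The others follow from $1/5<\pi_3\le2/5$ and $\pi_d\le1/4$ for $d\ge4$. For $d=3,\dots,8$, the tabulated values of $\pi_d$ are $0.341$, $0.193$, $0.135$, $0.105$, $0.086$, $0.073$, to three decimals [7, §5.9]. These satisfy all the conditions.

For $d\ge9$ we use two bounds on Bessel functions: $I_1(s)\le\frac s2I_0(s)$ and $e^{-s}I_0(s)\le(1+2s)^{-1/2}$. The first holds term by term. For the second, $e^{-s}I_0(s)=Ee^{-2sB}$ with $B\sim\mathrm{Beta}(\frac12,\frac12)$. The product of $B$ and an independent standard exponential is $\mathrm{Gamma}(\frac12)$, so Jensen's inequality gives the bound. Therefore
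$$
g_0-1=g(e_1)=d\int_0^\infty e^{-ds}I_0(s)^{d-1}I_1(s)\,ds\le\frac{d}{2(d-2)(d-4)}<\frac1{d-2},
$$
which is $\pi_d<1/(d-1)$. ∎

### Avoiding a small set

In Sections 2–4, $n\le N^d$ is large and $\ell=\log n$. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le C\ell^{C'}b$. Note that $N^{2-d}\le n^{-\sigma}$, $\eta\lesssim n^{-\omega}$ and $\eta\le CN^{2-d}$.

Join two points of a set $A$ when their distance is at most $\ell$, and call the resulting components *clusters*. Define
$$
\kappa(A)=\sum_{\text{clusters }Q\text{ of }A}k_{|Q|}.
$$
Since $k_j/j$ decreases, the sequence $(k_j)$ is subadditive. Hence
$$
\kappa(A\cup\{w\})\le\kappa(A)+1. \tag{7}
$$
Write $q^A_s(x)=P_x(H_A>s)$.

**Lemma 5.** Let $1\le|A|\le4$ and $0\le s\le2\ell T$. For all $x,y,z\in\mathbb T$:

(a) $q_s^A(x)\le Ce^{-\kappa(A)s/T}$, and $\int_0^se^{\kappa(A)r/T}P_x(H_A>r,X_r=z)\,dr\le C\ell$.

(b) $|\nabla q^A_s(x)|\le Ce^{-\kappa(A)s/T}\sum_{v\in A}\langle x-v\rangle^{1-d}$.

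(c) If $|A|\le2$, then $P(H_A>s)=e^{-s/T_A}(1+O(\ell^2\eta))$. Here $T_A=EH_A$ equals $T$ for a singleton and $T(1+\rho(v-v'))/2$ for a pair $\{v,v'\}$.

(d) $|q_s^y(x)-e^{-s/T}|\lesssim e^{-s/T}\phi(x-y)$.

*Proof.* (a) Let $\lambda_A$ be the smallest eigenvalue of $-\mathcal L$ with zero boundary values on $A$. Let $\mathcal E(f,f')=-\sum f\mathcal Lf'$, and let $\bar f$ denote the average of $f$ over $\mathbb T$. For a probability measure $\nu$ on $A$, put $G[\nu]=\sum_{v,v'}\nu(v)\nu(v')G(v-v')$.

We have $-\mathcal L(G*\nu)=\nu-N^{-d}$. If $f=0$ on $A$, Cauchy–Schwarz therefore gives
$$
\bar f^{\,2}=\mathcal E(f,G*\nu)^2\le G[\nu]\,\mathcal E(f,f).
$$
Combining this with the Poincaré inequality yields
$$
1/\lambda_A\le N^dG[\nu]+CN^2. \tag{8}
$$
Let $\nu$ spread mass $k_{|Q|}/\kappa(A)$ uniformly over each cluster $Q$. By (4), $G[\nu]\le g_0/\kappa(A)+C/\ell$. Hence $P(H_A>s)\le e^{-\lambda_As}\le Ce^{-\kappa(A)s/T}$.

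Dropping the constraint during $[0,N^2]$ and using (3) proves the first claim. For $r\ge2N^2$, dropping it also during $[r-N^2,r]$ gives
$$
P_x(H_A>r,X_r=z)\le CN^{-d}e^{-\kappa(A)r/T}.
$$
Together with (3) for $r\le2N^2$, this proves the second claim.

(b) For $v\in A$, put $b_v(r)=\mathcal Lq_r^A(v)$. By (a), $0\le b_v(r)\le Ce^{-\kappa(A)r/T}$. On all of $\mathbb T$ we have $\partial_rq^A_r=\mathcal Lq^A_r-\sum_vb_v(r)1_{\{v\}}$, so
$$
q_s^A(x)=1-\sum_{v\in A}\Big(K_s(x-v)+\int_0^sb_v(s-r)K_r(x-v)\,dr\Big).
$$
Apply the gradient bound in (3), noting that $\kappa(A)/T\le c/N^2$ for large $N$.

(c) We use the representation of $H_A$ as a mixture of exponentials; see [1, 5] for general estimates of this kind. Let $\nu$ be uniform on $A$. Then $G*\nu$ is constant on $A$, so
$$
f(x):=E_xH_A=N^d\big(G[\nu]-G*\nu(x)\big).
$$
Averaging gives $T_A=N^dG[\nu]$, which is the stated value.

By the spectral theorem, $P(H_A>s)=Ee^{-s/\Theta}$ for a random variable $\Theta\in[0,1/\lambda_A]$, with the convention $e^{-s/0}=0$. Moreover $E\Theta=\bar f=T_A$ and $E\Theta^2=\overline{f^2}$. By (6) and (8),
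$$
\operatorname{Var}\Theta\le C\eta T_A^2,\qquad \Theta\le T_A+CN^2.
$$
On $[0,T_A+CN^2]$, the function $\theta\mapsto e^{-s/\theta}$ differs from its tangent line at $T_A$ by at most $C\ell^2e^{-s/T_A}(\theta/T_A-1)^2$. For $\theta\ge T_A/2$ this is Taylor's theorem. For smaller $\theta$, both the function and the line are $O(\ell e^{-s/T_A})$. Taking expectations proves (c).

(d) Sum (b) along a path from $x$ on which the distance to $y$ increases at every step. The points farthest from $y$ are within distance $d$ of each other. Hence $q_s^y(x)$ is within $Ce^{-s/T}\phi(x-y)$ of a number independent of $x$. Averaging over $x$ shows that this number can be taken to be $P(H_y>s)$. Now use (c). ∎

## 3. Proof of Theorem 1

Since $T_A>0$, we always have $1+\rho>0$, and so $|S_F|\le n^2$. We may therefore assume that $n$ is large. Put $m=np$. Until Step 5, assume that
$$
n^{-2}\le p\le\ell/n, \tag{9}
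$$
so that $t\le2\ell T$.

### Step 1. A product formula

Fix a time horizon $s$. For each $A$, the process
$$
M^A_r=1_{\{H_A>r\}}\,q^A_{s-r}(X_r),\qquad 0\le r\le s,
$$
is a bounded martingale of finite variation, with final value $1_{\{H_A>s\}}$. If $X$ jumps from $x$ to $x'$ at time $r$, then, because $q^A$ vanishes on $A$,
$$
\Delta M_r^A=1_{\{H_A\ge r\}}\big(q^A_{s-r}(x')-q^A_{s-r}(x)\big).
$$
Such a jump occurs at rate $1/(2d)$ while the walk is at $x$.

Suppose that each of finitely many processes $Y^i$ is a deterministic affine function of one such martingale. Then, for any initial law,
$$
E\prod_iY^i_s-E\prod_iY^i_0=\sum_{i<j}E\sum_{r\le s}\Delta Y^i_r\,\Delta Y_r^j\int_0^12(1-\theta)\prod_{k\ne i,j}\big(Y^k_{r-}+\theta\Delta Y^k_r\big)\,d\theta. \tag{10}
$$
Indeed, in the change-of-variables formula for the product, the first-order terms are martingales. The right side of (10) is the sum of the Taylor remainders at the jumps.

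### Step 2. Decoupling a pair from the other points

For a two-point set $A\subset F$, define
$$
\mathcal R(A)=\sum_{w\in F\setminus A}\sum_{v\in A}\phi(v-w)\,p^{\kappa(A\cup\{w\})}+\sum_{\{w,w'\}\subset F\setminus A}\phi(w-w')\,p^{\kappa(A\cup\{w,w'\})}.
$$
Let $s\le t$, and let $a_w$ be numbers with $0\le a_w\le\min(1,Ce^{-(t-s)/T})$. We claim that, for all $x$,
$$
E_x\Big[1_{\{H_A>s\}}\prod_{w\in F\setminus A}\big(1-a_w1_{\{H_w>s\}}\big)\Big]=q_s^A(x)\prod_{w\in F\setminus A}\big(1-a_wq^w_s(x)\big)+\tilde O\big(e^{2(t-s)/T}\mathcal R(A)\big). \tag{11}
$$

Apply (10) under $P_x$ to the factors $M^A$ and $1-a_wM^w$, $w\in F\setminus A$. All of them take values in $[0,1]$. There are two kinds of terms.

First consider the term pairing $M^A$ with the factor $w$, and put $A'=A\cup\{w\}$. By Lemma 5(b) and (7), its absolute value is at most
$$
Ca_w\sum_{z\in\mathbb T}\sum_{v\in A}\langle z-v\rangle^{1-d}\langle z-w\rangle^{1-d}\int_0^se^{-\kappa(A')(s-r)/T}P_x(H_{A'}>r,X_r=z)\,dr.
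$$
By Lemma 5(a) and (5), this is at most $C\ell\,a_we^{-\kappa(A')s/T}\sum_{v\in A}\phi(v-w)$. Since $\kappa(A')\le3$,
$$
a_we^{-\kappa(A')s/T}\le Ce^{2(t-s)/T}p^{\kappa(A')}.
$$

Next consider the term pairing $w$ with $w'$, and put $A'=A\cup\{w,w'\}$. Here we keep the factor
$$
M^A_{r-}+\theta\Delta M^A_r\le C1_{\{H_A\ge r\}}e^{-\kappa(A)(s-r)/T}.
$$
The same calculation bounds the term by $C\ell\,a_wa_{w'}e^{-\kappa(A')s/T}\phi(w-w')$. Since $\kappa(A')\le4$, this is at most $C\ell\, e^{2(t-s)/T}p^{\kappa(A')}\phi(w-w')$. Summing all the terms proves (11).

### Step 3. Two sums

We claim that
$$
\sum_{A=\{y,y'\}\subset F}\phi(y-y')\,p^{\kappa(A)}\lesssim n^{-\sigma},\qquad \sum_{A=\{y,y'\}\subset F}\phi(y-y')\,\mathcal R(A)\lesssim n^{-\omega}. \tag{12}
$$
Recall that $p\lesssim1/n$. In the first sum, pairs at distance at most $\ell$ contribute $\tilde O(n^{-\beta})$. The other pairs contribute $\tilde O(n^{-\sigma})$, by (5).

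The second sum runs over tuples of three or four distinct points of $F$. Each tuple carries two factors $\phi$, which we view as two distinct edges covering its points. There are $\tilde O(n^j)$ tuples with $j$ clusters. We distinguish four cases.

- Tuples with a cluster of size at least three contribute $\tilde O(n^{1-k_3})$.
- Tuples with two clusters of size two contribute $\tilde O(n^{-2\beta})$.
- If one cluster has size two and the rest are singletons, sum first over a singleton, applying (5) to an edge containing it. Bound the other edge by $1$. The contribution is $\tilde O(n^{-\beta-\sigma})$.
- If all clusters are singletons, two applications of (5) give $\tilde O(n^{-2\sigma})$.

By Lemma 4, each contribution is $\tilde O(n^{-\omega})$. This proves (12).

### Step 4. The expansion

Apply (10) under $P$, with horizon $t$, to the factors $1-M^w$, $w\in F$. This gives
$$
P(\mathcal C_F\le t)=E\prod_{w\in F}(1-M_0^w)+\sum_{A=\{y,y'\}\subset F}J_A, \tag{13}
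$$
where $J_A$ is the term of (10) belonging to the pair $A$.

By time reversal, $E[1_{\{X_s=x\}}\Psi]=N^{-d}E_x\Psi$ for every function $\Psi$ of the range up to time $s$. Therefore
$$
J_A=\frac{N^{-d}}{2d}\int_0^t\sum_x\sum_{x'\sim x}D^yD^{y'}\int_0^12(1-\theta)\,E_x\Big[1_{\{H_A>s\}}\prod_{w\in F\setminus A}\big(1-a_w1_{\{H_w>s\}}\big)\Big]\,d\theta\,ds,
$$
where
$$
D^y=q^y_{t-s}(x')-q^y_{t-s}(x),\qquad a_w=(1-\theta)q^w_{t-s}(x)+\theta q^w_{t-s}(x').
$$
By Lemma 5(d), $|a_wq^w_s(x)-p|\lesssim p\,\phi(x-w)$. Using (5), we get
$$
\prod_{w\in F\setminus A}\big(1-a_wq^w_s(x)\big)=(1-p)^{n-2}+\tilde O(n^{-\sigma})=e^{-m}+\tilde O(n^{-\sigma}).
$$
By (11), the expectation inside $J_A$ thus equals
$$
e^{-m}q_s^A(x)+\tilde O\big(n^{-\sigma}e^{-\kappa(A)s/T}+e^{2(t-s)/T}\mathcal R(A)\big).
$$

If that expectation is replaced by $q_s^A(x)$, then $J_A$ becomes $P(H_A>t)-E[M_0^yM_0^{y'}]$. This is (10) for the two factors $M^y$ and $M^{y'}$. To bound the error, note that Lemma 5(b) and (5) give
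$$
\sum_x\sum_{x'\sim x}|D^yD^{y'}|\le Ce^{-2(t-s)/T}\phi(y-y').
$$
Since $\kappa(A)\le2$ and $tN^{-d}\le C\ell$, we obtain
$$
J_A=e^{-m}\big(P(H_A>t)-E[M_0^yM_0^{y'}]\big)+\tilde O\Big(\phi(y-y')\big(n^{-\sigma}p^{\kappa(A)}+\mathcal R(A)\big)\Big).
$$
By (12), these errors sum to $\tilde O(n^{-\omega})$.

It remains to treat the terms at time zero. By Lemma 5(c), $p_1:=EM_0^w=p(1+\tilde O(n^{-\omega}))$. By Lemma 5(d) and (5), $\sum_{w\in F}|M_0^w-p_1|\lesssim n^{-\sigma}$ for every value of $X_0$. Expand to second order about $p_1$. The linear terms have mean zero, so
$$
E\prod_{w\in F}(1-M_0^w)=(1-p_1)^n+\tilde O(n^{-2\sigma})=e^{-m}+\tilde O(n^{-\omega}),
$$
$$
\sum_{\{y,y'\}\subset F}E[M_0^yM_0^{y'}]=\binom n2p^2+\tilde O(n^{-\omega}).
$$
Finally, $\sum_AP(H_A>t)\le C\sum_Ap^{\kappa(A)}\lesssim1$. By Lemma 5(c), we may therefore replace each $P(H_A>t)$ by $p^{2/(1+\rho(y-y'))}$, at a total cost of $\tilde O(n^{-\omega})$. Substituting into (13) proves the theorem in the range (9).

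### Step 5. The remaining values of $p$

Let $n^{-2}\le p\le1$. By (4), every term of $S_F(p)$ is $O(p^{1+\beta})$. If $|x-y|>\ell$, the term is $O(\ell p^2\phi(x-y))$. Hence
$$
|S_F(p)|\le C\ell^dn^{-\beta}m^{1+\beta}+C\ell\, n^{-\sigma}m^2. \tag{14}
$$
So for $p\ge\ell/n$, the expression $e^{-m}(1+S_F(p))$ is $\tilde O(1/n)$.

For $p\le n^{-2}$, each power of $p$ in $S_F$ is at most its value at $p=n^{-2}$. Thus $|S_F(p)|\le Cn^{-2\beta}$, and the expression is $1+O(n^{-\omega})$.

Since $P(\mathcal C_F\le t)$ is monotone in $t$, the estimates at the two endpoints of (9) complete the proof. ∎

## 4. Proof of Corollary 2

(a) Theorem 1, Step 5 and the inequalities $\sigma<\beta<\omega$ give
$$
\sup_z\big|P(\mathcal C_F\le T(\ell+z))-e^{-e^{-z}}\big|\le C\ell n^{-\sigma}.
$$
For $|z|\le\ell$, (4) gives $g_0N^d(\ell+z)=T(\ell+z')$ with $|z-z'|\le C\ell N^{2-d}\le C\ell n^{-\sigma}$. The Gumbel distribution function is Lipschitz, and monotonicity handles $|z|>\ell$. This proves the upper bound.

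Now let $F$ be a cube of side $k$, with $N\ge C_0k$. If $C_0$ is large, (4) gives $\rho(x-y)\ge ck^{2-d}=cn^{-\sigma}$ for all $x,y\in F$, with $c$ independent of $C_0$. At $t=g_0N^d\ell$ we then have
$$
m=1+O(C_0^{2-d}\ell n^{-\sigma}),\qquad S_F(p)\ge p^2\log(1/p)\sum_{\{x,y\}\subset F}\frac{2\rho(x-y)}{1+\rho(x-y)}\ge c\,\ell n^{-\sigma}.
$$
Taking first $C_0$ and then $k$ large, Theorem 1 gives $P(\mathcal C_F\le t)-e^{-1}\ge c\,\ell n^{-\sigma}$.

(b) Take $n=N^d$ and $m=e^{-z}$. As in Step 5, it suffices to consider the range (9). We have
$$
S_{\mathbb T}(p)=\frac n2\sum_{x\ne0}\big(p^{2/(1+\rho(x))}-p^2\big).
$$
The $2d$ neighbours of $0$ contribute $d\,m^{1+\beta}n^{-\beta}+O(n^{-\beta-c})$. The points with $2\le|x|\le\ell$ contribute $O(n^{-\beta-c})$, because $\rho(x)\le\pi_d-c$ there.

For $|x|>\ell$, the summand equals $p^2\big(2\rho(x)\log(1/p)+O(\ell^2\phi(x)^2)\big)$. Since $\sum_{x\in\mathbb T}\rho(x)=0$, we have $\sum_{|x|>\ell}\rho(x)=O(\ell^2)$. By (6), these points contribute $\tilde O(n^{-\omega})$. As $\omega>\beta$, Theorem 1 gives the claim. ∎

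## 5. Proof of Theorem 3

Until the last step, $X$ is the discrete-time walk. By translation invariance we may start it at $0$. Put
$$
t=uN^d,\qquad L=u/g_0,\qquad p=e^{-L},\qquad m=N^dp.
$$
We assume that $u$ is large and that $m\ge1/3$.

Fix $\vartheta\in(\pi_d,1)$ and $\delta\in(0,1)$, depending only on $d$, with $(1+\delta)(1+\vartheta)<2$. Define
$$
r=\lceil p^{-\delta/(8d+4)}\rceil,\qquad \varepsilon=r^{-1/2},\qquad v=(2r^2)^d,\qquad b=\sqrt p,\qquad \mathfrak e=\exp(-N^d\sqrt p).
$$
For large $u$,
$$
v/\varepsilon^2\le Cp^{-\delta/4},\qquad N\ge(3p)^{-1/d}\ge10r^2,\qquad \mathfrak e\le pe^{-2m}. \tag{15}
$$
The last inequality shows that events of probability $\mathfrak e$ are negligible even on the scale of the theorem.

### Step 1. Conditioning on a grid

Mark points of $\mathbb Z/N\mathbb Z$, including $0$, so that consecutive gaps lie in $[r^2,2r^2]$. Let $\Gamma\subset\mathbb T$ be the set of vertices with at least one marked coordinate. The components $B$ of $\mathbb T\setminus\Gamma$ are boxes with $|B|\le v$. Let $D$ be the set of vertices at distance greater than $r$ from $\Gamma$. Then $|D|\ge(1-C/r)N^d$.

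Put $\tau_0=0$. If $X_{\tau_i}\in\Gamma$, let $\tau_{i+1}=\tau_i+1$. Otherwise let $\tau_{i+1}$ be the time of the next visit to $\Gamma$. Call $(X_k)_{\tau_i\le k<\tau_{i+1}}$ the $i$-th *piece*, and let $\mathcal G$ be the $\sigma$-field generated by $(X_{\tau_i})_{i\ge0}$.

By the strong Markov property, the pieces are independent given $\mathcal G$. Each piece is of one of two kinds:

- a single vertex of $\Gamma$;
- a walk in one box, started next to $\Gamma$ and conditioned on its exit point.

A piece of the second kind is an $h$-transform of the killed walk, with $h$ positive and harmonic in the box.

Let $\zeta_i=\tau_{i+1}-\tau_i$. Let $I$ be the least integer with $\sum_{i<I}E[\zeta_i\mid\mathcal G]\ge t$, and define
$$
\tau=\tau_I,\qquad U=\mathbb T\setminus\{X_k:k<\tau\}.
$$
The index $I$ is $\mathcal G$-measurable. Hence $U\cap\Gamma$ is $\mathcal G$-measurable, and *the sets $U\cap B$ are independent given $\mathcal G$*.

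Let $\alpha_i(A)$ be the probability, given $\mathcal G$, that piece $i$ visits $A$. For $y\in D$, put $\Lambda_y=\sum_{i<I}\alpha_i(y)$.

### Step 2. The total hitting intensity

We claim that, outside an event of probability at most $\mathfrak e$,
$$
|\tau-t|\le3\varepsilon t\qquad\text{and}\qquad \sum_{y\in D}\Lambda_y\le(1+C\varepsilon)LN^d. \tag{16}
$$

An $h$-transform does not change the diagonal of the killed Green function, which is at most $g_0$. So, from any starting point, the conditioned walk has mean lifetime at most $M:=g_0v$. By the Markov property (Kac's moment bound),
$$
E[\zeta_i^k\mid\mathcal G]\le k!\,M^{k-1}E[\zeta_i\mid\mathcal G],\qquad k\ge1.
$$
Let $\xi_i$ be the number of distinct vertices of $D$ visited by piece $i$. It satisfies the same inequality, because $\xi_i\le v$.

Let $\Sigma$ be either $\sum_{i<I}\zeta_i$ or $\sum_{i<I}\xi_i$, and let $\bar\Sigma=E[\Sigma\mid\mathcal G]$. For $|\lambda|\le1/(2M)$, the moment bounds give $\log E[e^{\lambda(\Sigma-\bar\Sigma)}\mid\mathcal G]\le2M\lambda^2\bar\Sigma$. Taking $\lambda=\pm\varepsilon/(4M)$ yields
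$$
P\big(|\Sigma-\bar\Sigma|>\varepsilon\bar\Sigma\mid\mathcal G\big)\le2\exp\big(-\varepsilon^2\bar\Sigma/(8M)\big). \tag{17}
$$
We have $E[\tau\mid\mathcal G]\in[t,t+M]$ and $M\le\varepsilon t$. So the first part of (16) fails with probability at most $2e^{-c\varepsilon^2t/v}$.

Let $\chi_k$ be the indicator that $X_k\notin\{X_{k+1},\dots,X_{k+r}\}$. After a visit to $D$, the current piece lasts at least $r$ more steps. Counting last visits within each piece therefore gives
$$
\sum_{i<I}\xi_i\le\sum_{k<\tau}\chi_k.
$$
Since $r<N$, we have $E\chi_k\le1/g_0+Cr^{1-d/2}\le1/g_0+C\varepsilon$. The $\chi_k$ with $k$ in one residue class modulo $r$ are independent, as they depend on disjoint sets of increments. By Hoeffding's inequality,
$$
\sum_{k<(1+3\varepsilon)t}\chi_k\le(1+C\varepsilon)\,t/g_0
$$
outside an event of probability $re^{-c\varepsilon^2t/r}$.

Now $t/g_0=LN^d$, and $\sum_{y\in D}\Lambda_y$ is the conditional mean of $\sum_{i<I}\xi_i$. If the second part of (16) fails with a large enough $C$, then either one of the exceptional events above occurs, or $\sum_{i<I}\xi_i$ deviates as in (17), with $\bar\Sigma\ge t/g_0$. In total, (16) fails with probability at most $(r+4)e^{-c\varepsilon^2t/v}$. By (15), this is at most $\mathfrak e$.

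### Step 3. One box

Let $y\in D\cap B$, and let $h$ be positive and harmonic in $B$. The difference estimate and the Harnack inequality [10, Theorems 1.7.1 and 1.7.2] give
$$
h(y)/h(x)\le1+C|x-y|/r\qquad\text{for }|x-y|\le r/4.
$$
From such an $x$, the $h$-transformed walk therefore hits $y$ with probability at most
$$
\frac{g(x-y)}{g_0}\Big(1+\frac{C|x-y|}{r}\Big).
$$
For a small constant $c_0$, this is at most $\vartheta$ whenever $0<|x-y|\le c_0r$. If $|x-y|>c_0r$, stopping on entry to the ball of radius $c_0r$ about $y$ bounds the hitting probability by $Cr^{2-d}$, which is also at most $\vartheta$.

In particular, a piece that has hit one of two distinct points $y,y'\in D\cap B$ goes on to hit the other with probability at most $\vartheta$. It follows that
$$
\alpha_i(y)\le C/r,\qquad \alpha_i(y)+\alpha_i(y')\le(1+\vartheta)\,\alpha_i(\{y,y'\}).
$$
Put $\psi_y=\exp(-(1+C/r)\Lambda_y)$, with $C$ large enough. By the independence of the pieces and the choice of $\delta$,
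$$
P(y\in U\mid\mathcal G)\ge\psi_y,\qquad P(y,y'\in U\mid\mathcal G)\le e^{-(\Lambda_y+\Lambda_{y'})/(1+\vartheta)}\le(\psi_y\psi_{y'})^{(1+\delta)/2}.
$$

Let $Z_B=P(U\cap B\ne\emptyset\mid\mathcal G)$. We claim that
$$
\min(Z_B,b)\ge(1-vb^\delta)\sum_{y\in D\cap B}\min(\psi_y,b/v). \tag{18}
$$
The right side is at most $b$, so (18) is clear if some $\psi_y\ge b$. Otherwise $(\psi_y\psi_{y'})^{(1+\delta)/2}\le\frac12b^\delta(\psi_y+\psi_{y'})$ for all pairs. Bonferroni's inequality then gives $Z_B\ge(1-vb^\delta)\sum_y\psi_y$, which implies (18).

### Step 4. Convexity and the upper bound

For $x\ge0$,
$$
\min(e^{-x},b/v)\ge p(1+L-x).
$$
Indeed, the right side is the tangent line to $e^{-x}$ at $L$, and $p(1+L)\le b/v$ by (15).

Apply this with $x=(1+C/r)\Lambda_y$, and sum over $y\in D$. On the event (16), we get
$$
\sum_{y\in D}\min(\psi_y,b/v)\ge p\big(|D|(1+L)-(1+C\varepsilon)LN^d\big)\ge(1-C\varepsilon L)m.
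$$
Also $vb^\delta\le Cp^{\delta/4}$. By (18), with probability at least $1-\mathfrak e$,
$$
\sum_B\min(Z_B,b)\ge(1-p^c)m. \tag{19}
$$

Conditional independence gives $P(U=\emptyset\mid\mathcal G)\le\exp(-\sum_BZ_B)$. Together with (16) and (19), this proves
$$
P\big(\mathcal C_N\le(1-4\varepsilon)t\big)\le e^{-(1-p^c)m}+2\mathfrak e. \tag{20}
$$

### Step 5. A lower bound with a soft constraint

By Perron–Frobenius, the transition matrix killed at $0$ has operator norm $1-\lambda_{\{0\}}$. By translation invariance, the expected number of unvisited vertices after $k$ steps is therefore at most $N^de^{-k\lambda_{\{0\}}}$. By (4) and (8),
$$
1/\lambda_{\{0\}}\le g_0N^d(1+CN^{2-d}),
$$
and $N^{2-d}\le Cp^{1/3}$. Using (16), we obtain
$$
E|U|\le(1+p^c)m. \tag{21}
$$

Let $W_B=E[|U\cap B|\mid\mathcal G]$, so that $W_B\ge Z_B$. Comparing (19) with (21) gives
$$
E|U\cap\Gamma|+E\sum_B(W_B-b)_+=E|U|-E\sum_B\min(W_B,b)\le Cp^cm. \tag{22}
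$$

Set $a=p^4$. For each box,
$$
\log E\big[a^{|U\cap B|}\mid\mathcal G\big]\ge-(1+2b)W_B-8L(W_B-b)_+.
$$
If $W_B\le2b$, this holds because the expectation is at least $1-W_B$. If $W_B>2b$, Jensen's inequality bounds the left side below by $-4LW_B\ge-8L(W_B-b)$.

Now use the conditional independence of the boxes, Jensen's inequality over $\mathcal G$, and then (21) and (22). After decreasing $c$, we get
$$
\log Ea^{|U|}\ge-4L\,E|U\cap\Gamma|+\sum_BE\log E\big[a^{|U\cap B|}\mid\mathcal G\big]\ge-(1+p^c)m. \tag{23}
$$

### Step 6. Covering the remaining vertices

Let $j=\lfloor(1+3\varepsilon)t\rfloor$, and let $V$ be the set of vertices unvisited after $j$ steps. By (16), $Ea^{|V|}\ge Ea^{|U|}-\mathfrak e$.

Consider a path of $j$ steps that misses exactly $k$ vertices. If $k\ge1$, some missed vertex $y$ is adjacent to a visited vertex $x$, and we can insert the detour $x\to y\to x$. After $k$ such insertions, we have a covering path of $j+2k$ steps. The original path is recovered from it by deleting $2k$ steps. Hence
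$$
P(|V|=k)\le(2d)^{2k}\binom{j+2k}{2k}P(\mathcal C_N\le j+2k).
$$
If $k\le N^d\sqrt p$, then $j+2k\le(1+4\varepsilon)t\le2t$. For larger $k$, we have $a^k\le\mathfrak e$. Therefore
$$
Ea^{|V|}\le\mathfrak e+P\big(\mathcal C_N\le(1+4\varepsilon)t\big)\sum_{k\ge0}\frac{(4dtp^2)^{2k}}{(2k)!}.
$$
Since $tp^2=upm$, combining this with (23) gives
$$
P\big(\mathcal C_N\le(1+4\varepsilon)t\big)\ge e^{-4dupm}\big(e^{-(1+p^c)m}-2\mathfrak e\big). \tag{24}
$$

### Step 7. Conclusion

In continuous time, the number of jumps by time $(1\pm5\varepsilon)t$ differs from its mean by more than $\varepsilon t$ with probability at most $2e^{-c\varepsilon^2t}\le\mathfrak e$. By (15) and $m\ge1/3$, all the errors $\mathfrak e$ can be absorbed by decreasing $c$. Thus (20) and (24) give, in both discrete and continuous time,
$$
P\big(\mathcal C_N\le(1-5\varepsilon)t\big)\le e^{-(1-p^c)m},\qquad P\big(\mathcal C_N\le(1+5\varepsilon)t\big)\ge e^{-(1+p^c)m}.
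$$

There is $c_1>0$ such that $5\varepsilon u\le e^{-c_1u}$ for all large $u$. Given $u_0\le u\le g_0\log N^d$, apply the first inequality with parameter $u+e^{-c_1u/2}$, and the second with parameter $u-e^{-c_1u/2}$. Both parameters satisfy $m\ge1/3$, and each changes $m$ by a factor $1+O(e^{-cu})$. The time in the first inequality is then at least $uN^d$, and the time in the second is at most $uN^d$. Monotonicity in time completes the proof. ∎

## References

1. D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes 22 (1992).
2. D. Belius, Gumbel fluctuations for cover times in the discrete torus, *Probab. Theory Related Fields* 157 (2013), 635–689.
3. I. Benjamini, O. Gurel-Gurevich and B. Morris, Linear cover time is exponentially unlikely, *Probab. Theory Related Fields* 155 (2013), 451–461.
4. N. Berestycki, J. Hermon and L. Teyssier, On the universality of fluctuations for the cover time, arXiv:2202.02255.
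5. N. Berestycki, J. Hermon and L. Teyssier, Stationary hitting times on vertex-transitive graphs, arXiv:2601.03864.
6. E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Entropic repulsion of the lattice free field, *Comm. Math. Phys.* 170 (1995).
7. S. Finch, *Mathematical Constants*, Cambridge University Press, 2003.
8. H. Ge, X. Han and Y. Zhang, Cover-time Gumbel fluctuations in finite-range, symmetric, irreducible random walks on torus, arXiv:2308.00441.
9. J. Goodman and F. den Hollander, Extremal geometry of a Brownian porous medium, *Probab. Theory Related Fields* 160 (2014).
10. G. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.
11. X. Li and J. Shi, Phase transitions in the hard-wall large deviations for the Gaussian free field, arXiv:2611.14448.
12. X. Li, J. Shi and Q. Xu, Large deviations of cover time of tori in dimensions $d\ge3$, arXiv:2411.16398.
13. A. Prévost, P.-F. Rodriguez and P. Sousi, Phase transition for the late points of random walk, arXiv:2309.03192.
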